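\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CP}{\mathcal P}
\newcommand{\CG}{\mathcal G}
\newcommand{\CU}{\mathcal U}
\newcommand{\CN}{\mathcal N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On the free boundary problem of the Navier-Stokes equations\\
in a two dimensional exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
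\maketitle

\begin{abstract}
We consider a viscous incompressible fluid which fills the plane outside
finitely many holes with free boundaries, surface tension being neglected.
Global solvability for small data in exterior domains is known in dimension
$N\geq3$ by the work of Shibata. We prove it for $N=2$, for holes of arbitrary
smooth shape and initial velocities in $L_r$ with any $1<r<2$. The shapes of the
holes converge, while their position drifts to infinity logarithmically if the
data are integrable with nonzero momentum. We also obtain global solutions for
initial velocities of arbitrary size, provided that there is one sufficiently
small and nearly elliptic hole. Its deformation need not be small, and it is
described for all time by an explicit ordinary differential equation. The proof
follows a scheme introduced by Shibata for bounded domains. Maximal regularity
reduces the problem to the decay of a lower order norm, and the slowest modes
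are controlled by the conservation of momentum.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\BR^2$ be an exterior domain, that is, a connected open set with
compact complement, and let $S$ be its boundary. A fluid of unit density and
viscosity initially occupies $\Omega$. At time $t$ it occupies a domain $\Omega_t$
with boundary $S_t$ and unit outer normal $n_t$. Its velocity $v$ and pressure
$\pi$ satisfy
\begin{equation}\label{1.1}
\begin{aligned}
\pd_tv+(v\cdot\nabla)v-\DV\bT(v,\pi)=0,\quad \dv v&=0&&\text{in }\Omega_t,\\
\bT(v,\pi)n_t&=0&&\text{on }S_t,\\
v|_{t=0}&=v_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\bT(v,\pi)=\bD(v)-\pi I$ and $\bD(v)=\nabla v+(\nabla v)^T$. The domain is
carried by the flow:
\begin{equation}\label{1.2}
\Omega_t=x(\Omega,t),\qquad \pd_tx(\xi,t)=v(x(\xi,t),t),\qquad x(\xi,0)=\xi .
\end{equation}
We also require that there is no source at infinity:
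\begin{equation}\label{1.3}
\int_{S_t}v\cdot n_t\,d\sigma=0 .
\end{equation}
In two dimensions, \eqref{1.3} holds for every solenoidal field of finite energy.
The pressure at infinity is not prescribed.

Without surface tension nothing restores the shape of the boundary, and one has to
show that the rate of deformation is integrable in time. This has been done for
small data in the following three cases:
\begin{itemize}
\item[(1)] a bounded mass of fluid;
\item[(2)] a layer or a half-space;
\item[(3)] an exterior domain in $\BR^N$ with $N\geq3$.
\end{itemize}
Case (1) is due to Solonnikov \cite{So}, and to Shibata \cite{Sh1} in the
$L_p$-$L_q$ setting. Here the velocity decays exponentially if it is initially
orthogonal to the rigid motions. In case (2), layers were treated by Guo and Tice
\cite{GT} with gravity and by Saito \cite{Sa} without it. The half-space was
treated by Oishi and Shibata \cite{OiS}, and in critical Besov spaces by Danchin,
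Hieber, Mucha and Tolksdorf \cite{DHMT} and by Ogawa and Shimizu \cite{OgS}.

Case (3), which is the closest to ours, is due to Shibata; see \cite{Sh3} and the
linear decay estimates in \cite{Sh2}. His proof uses Lagrange coordinates near the
boundary and requires the velocity there to be integrable in time. This is false
for $N=2$, and to our knowledge the plane case has remained open. For general large
data, global solutions cannot be expected, since the boundary may touch itself; see
\cite{CCFGG,CS}, and \cite{GG} for a collapsing bubble with surface tension.

The purpose of this paper is twofold. First, we prove global existence for small
data in every smooth exterior domain of the plane. Second, we remove the smallness
of the velocity when there is one small and nearly elliptic hole. For a rigid disk
in place of a hole, the large time behaviour was studied by Ervedoza, Hillairet and
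Lacave \cite{EHL}, and the limit of small radius by Lacave and Takahashi \cite{LT}.
In those problems the shape is given. In ours it undergoes a deformation of order
one, which has to be controlled for all time.

Our starting point is the argument in Sections 4 and 5 of \cite{Sh1}, which has two
ingredients. By shifting the linear problem, the maximal regularity norm is bounded
by the data and by a lower order term, so that decay is needed only for the latter.
The components along the rigid motions do not decay for the linear problem, but they
are of higher order because the nonlinear problem conserves momentum and angular
momentum.

In the plane the rigid motions are replaced by a continuum of low frequencies. We
subtract from $v$ a Navier-Stokes flow $V$ in the whole plane \emph{which carries the
same momentum as $v$}. This is the counterpart of the orthogonality condition. We also
subtract a Stokes flow around the actual holes, which restores the boundary condition.
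By the conservation of momentum, the low frequency part of the remainder $w$ is small.
The Fourier splitting method of Schonbek \cite{Sc} and Wiegner \cite{Wi} then shows
that $\|w\|_{L_q}$ is integrable in time, although $\|v\|_{L_q}$ in general is not.
Maximal regularity transfers this to $\|w\|_{W^2_q}$. Since the reference domain has to
be changed in the course of time, we use a cut-off in time in place of the shift.

We close this section with some notation. We write $\|\cdot\|_s$ for the $L_s$ norm and
$(\cdot,\cdot)$ for the $L_2$ pairing, taken over the domain on which the function is
defined. We set $H^k=W^k_2$, $B_R=\{|y|<R\}$, $\langle y\rangle=1+|y|$ and
$\nabla^\perp=(-\pd_2,\pd_1)$. The Helmholtz projection in $\BR^2$ is denoted by $\CP$,
and the Fourier transform of $f$ by $\hat f$. Finally,
\begin{align*}
\hat W^1_{s,0}(\Omega)&=\{\varphi\in L_{s,{\rm loc}}(\overline\Omega)\mid
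\nabla\varphi\in L_s(\Omega),\ \varphi|_S=0\},\\
J_s(\Omega)&=\{f\in L_s(\Omega)^2\mid (f,\nabla\varphi)=0
\text{ for all }\varphi\in\hat W^1_{s',0}(\Omega)\},
\end{align*}
where $s'=s/(s-1)$. A field in $W^1_s(\Omega)$ belongs to $J_s(\Omega)$ if and only if
it is solenoidal and has zero total flux through $S$.

\section{Main Results}

Throughout the paper we fix exponents such that
\begin{equation}\label{2.1}
1<r<2,\qquad \nu=\frac1r-\frac12,\qquad 0<\frac2q<\nu,\qquad
p>2,\qquad \frac2p+\frac1q>1 .
\end{equation}
Such $p$ and $q$ exist for every $r$, and necessarily $q>4$. We abbreviate
$B(\Omega)=B^{2(1-1/p)}_{q,p}(\Omega)$. Because of the last condition in
\eqref{2.1}, the initial velocity need not satisfy the stress condition.

\begin{dfn}
A \emph{solution on $[0,T]$} is a pair $(v,\pi)$ satisfying \eqref{1.1}--\eqref{1.3}
such that each $x(\cdot,t)$ is a $C^1$ diffeomorphism of $\overline\Omega$ onto
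$\overline{\Omega_t}$ and, in Lagrange coordinates,
$$v\in L_p((0,T),W^2_q(\Omega))\cap W^1_p((0,T),L_q(\Omega)),\qquad
\nabla\pi\in L_p((0,T),L_q(\Omega)).$$
A \emph{global solution} is a solution on $[0,T]$ for every $T>0$.
\end{dfn}

Our first theorem concerns small data.

\begin{thm}\label{thm:small}
Let $\Omega\subset\BR^2$ be an exterior domain with $C^\infty$ boundary. There exist
$\delta_0,C>0$ such that, for every solenoidal $v_0$ with
$$\CI:=\|v_0\|_{L_r(\Omega)}+\|v_0\|_{H^1(\Omega)}+\|v_0\|_{B(\Omega)}\leq\delta_0,$$
problem \eqref{1.1}--\eqref{1.3} has a unique global solution. There is a curve
$X(t)\in\BR^2$ with $X(0)=0$ such that, with $\gamma(t)=x(\cdot,t)|_S-X(t)$,
$$\sup_{t\geq0}(1+t)^\nu\|v(t)\|_2+\int_0^\infty
\bigl(\|\nabla v\|_\infty+\|\pd_t\gamma\|_{W^{2-1/q}_q(S)}\bigr)\,dt\leq C\,\CI .$$
In particular, $S_t-X(t)$ converges as $t\to\infty$. If in addition
$v_0\in L_1(\Omega)$, then
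\begin{equation}\label{2.2}
X(t)=\frac{\log t}{8\pi}\int_\Omega v_0\,dx+o(\log t)\qquad(t\to\infty).
\end{equation}
\end{thm}

To state the second theorem, let $U_0\in L_r(\BR^2)\cap H^5(\BR^2)$ be solenoidal.
Let $U$ be the solution of the Navier-Stokes equations in $\BR^2$ with initial value
$U_0$, and let $X_0$ be the particle path with $\dot X_0=U(X_0,t)$ and $X_0(0)=0$.
We identify $\BR^2$ with $\mathbb C$ and write the trace free matrix
$A_0(t)=\nabla U(X_0(t),t)$ as
$$A_0(t)z=i\omega(t)z+e(t)\bar z,\qquad \omega(t)\in\BR,\quad e(t)\in\mathbb C .$$
Given $a_0,b_0\in\mathbb C$ with $|b_0|<|a_0|$, let $(a,b)$ solve
\begin{equation}\label{2.3}
\dot a=(\lambda+i\omega)a,\qquad \dot b=2e\bar a-(\lambda-i\omega)b,\qquad
\lambda=\frac{2\operatorname{Re}(e\bar a\bar b)}{|a|^2+|b|^2},
\end{equation}
with initial value $(a_0,b_0)$. The quantity $|a|^2-|b|^2$ is conserved and
$|\lambda|\leq|e|$. Moreover, $A_0\in L_1(0,\infty)$ by Lemma \ref{lem:plane} below.
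Hence $(a,b)$ exists globally and converges, and
$$\gamma^0(t)(\zeta)=a(t)\zeta+b(t)\bar\zeta\qquad(|\zeta|=1)$$
parametrizes a relatively compact family of nondegenerate ellipses. In the next
theorem, $\|\cdot\|_\BB$ is the $W^{2-1/q}_q$ norm on the unit circle.

\begin{thm}\label{thm:large}
Let $U_0$, $a_0$ and $b_0$ be as above, with no restriction on their size. There exist
$\delta_0,C_0>0$ with the following property. For every smooth map $\gamma_0$ from the
unit circle to $\BR^2$ with $\|\gamma_0-\gamma^0(0)\|_\BB\leq\delta_0$ there exist
$\ep_0,C>0$ such that the following holds for $0<\ep\leq\ep_0$.

Let $\Omega$ be the exterior of the curve $\ep\gamma_0$, and let $v_0=U_0|_\Omega$.
Then \eqref{1.1}--\eqref{1.3} has a unique global solution, and
$$\sup_{t\geq0}\|v(t)-U(t)\|_{L_2(\Omega_t)}\leq C\ep^{2-2/q},\qquad
\int_0^\infty\|\nabla v\|_\infty\,dt\leq C .$$
The boundary is given by $x(\ep\gamma_0,t)=X_\ep(t)+\ep\gamma_\ep(t)$, where
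$\gamma_\ep(t)$ converges in $\BB$ as $t\to\infty$. As $\ep\to0$, $X_\ep\to X_0$
locally uniformly, and
\begin{equation}\label{2.4}
\limsup_{\ep\to0}\ \sup_{t\geq0}\|\gamma_\ep(t)-\gamma^0(t)\|_\BB
\leq C_0\|\gamma_0-\gamma^0(0)\|_\BB .
\end{equation}
\end{thm}

\begin{remark}
(1) It is classical that an elliptic inclusion in a linear Stokes flow remains
elliptic; see Bilby, Eshelby and Kundu \cite{BEK}. What is new in \eqref{2.4} is that
this law follows from the full Navier-Stokes problem, uniformly in time.

(2) The coefficient in \eqref{2.2} agrees with the velocity found in \cite{EHL} for a
rigid disk in the linearized problem.

(3) We do not treat the endpoint $r=2$. For large velocities we make no claim about
holes that are far from elliptic, or about several holes.
\end{remark}

\section{Local in time solutions and maximal regularity}

We first recall the results of \cite{Sh1} that we use. They assume the unique
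solvability of the weak Dirichlet problem, which we verify in the appendix for the
spaces $\hat W^1_{s,0}(\Omega)$. For a function $w$ defined on a fixed or moving domain
during a time interval $I$, we set
$$N(w,I)=\Bigl(\int_I\bigl(\|w\|_{W^2_q}+\|\pd_tw\|_q\bigr)^p\,dt\Bigr)^{1/p}
+\sup_{t\in I}\|w\|_{W^1_q}.$$
The norm of $W^{-1}_q(\Omega)$ is $\|(1-\Delta)^{-1/2}\iota\,\cdot\|_{L_q(\BR^2)}$,
where $\iota$ is the extension operator of \cite[Section 3]{Sh1}.

\begin{thm}[Shibata \cite{Sh1}]\label{thm:Sh}
Let $\Omega$ be an exterior domain with boundary of class $W^{2-1/q}_q$.
\begin{itemize}
\item[\rm(a)] For $v_0\in J_q(\Omega)\cap B(\Omega)$, problem \eqref{1.1}--\eqref{1.3}
has a unique solution on some interval $[0,T]$.
\item[\rm(b)] Let $I=(0,T)$ with $T\leq2$. Assume that $N(u,I)<\infty$,
$\nabla\theta\in L_p(I,L_q)$, $u(0)\in J_q(\Omega)\cap B(\Omega)$, and
$$\pd_tu-\DV\bT(u,\theta)=f,\quad \dv u=g,\quad u-\mathbf g\in J_q(\Omega),\quad
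\bT(u,\theta)n|_S=h|_S,$$
where $g$, $\mathbf g$ and $h$ vanish at $t=0$. Then, with $C$ independent of $T$,
\begin{align*}
N(u,I)\leq C\bigl\{&\|u(0)\|_{B(\Omega)}+\|(f,\pd_t\mathbf g)\|_{L_p(I,L_q)}\\
&+\|(g,h)\|_{L_p(I,W^1_q)}+\|\pd_t(g,h)\|_{L_p(I,W^{-1}_q)}\bigr\}.
\end{align*}
\item[\rm(c)] $\|\pd_t(k\nabla u)\|_{L_p(I,W^{-1}_q)}\leq
C\bigl\|\,\|k\|_{W^1_q}\|\pd_tu\|_q+\|\pd_tk\|_q\|\nabla u\|_q\bigr\|_{L_p(I)}$.
\end{itemize}
\end{thm}

These are Theorem 2.4 with Remark 2.5, Theorem 3.2 and Lemma 3.3 of \cite{Sh1}. The
bound for the supremum in (b) is contained in the proof of Theorem 2.4 there. Under
\eqref{2.1}, the space of initial data in \cite{Sh1} is $J_q(\Omega)\cap B(\Omega)$.

The next lemma justifies the energy identities used later.

\begin{lem}\label{lem:L2}
If $v_0\in H^1(\Omega)$, then a solution on $[0,T]$ satisfies
$$\sup_t\|v\|_{H^1}+\int_0^T\|(\nabla^2v,\pd_tv,\nabla\pi)\|_2^2\,dt<\infty .$$
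\end{lem}

\begin{proof}
On bounded sets this is clear, since $p,q>2$. Choose a disk containing all $S_t$ for
$t\leq T$. By \eqref{1.3}, $v=\nabla^\perp\psi$ outside this disk. Let $\phi$ be a
smooth function which vanishes near the disk and equals $1$ near infinity. The bounded
field $v^\sharp=\nabla^\perp(\phi\psi)$ satisfies
$$\pd_tv^\sharp-\Delta v^\sharp+(v^\sharp\cdot\nabla)v^\sharp+\nabla(\phi\pi)=f
\quad\text{in }\BR^2,$$
where $f\in L_p(L_q)$ has compact support. We regard this as a linear equation with a
given bounded drift. By maximal regularity for the heat equation and Picard iteration,
it has a solution in the intersection of the $L_p(L_q)$ and $L_2(L_2)$ maximal
regularity classes. It has only one solution in the first class, and the assertion
follows.
\end{proof}

We next describe the moving domains. Let $\Sigma$ be a fixed smooth compact curve, which
will be $S$ or the unit circle, and let $\BB=W^{2-1/q}_q(\Sigma)^2$. We call
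$\gamma\in\BB$ \emph{admissible} if it is a $C^1$ embedding whose image is the boundary of
an exterior domain $\Omega_\gamma$.

Let $\gamma_*$ be smooth and admissible, with image in $B_{R/4}$. Fix a bounded linear
extension operator from $W^{2-1/q}_q(\gamma_*(\Sigma))$ to the $W^2_q(\BR^2)$ functions
supported in $B_R$. Let $\Phi_\gamma-\mathrm{id}$ be the extension of
$(\gamma-\gamma_*)\circ\gamma_*^{-1}$. If $\|\gamma-\gamma_*\|_\BB$ is small, then
$\Phi_\gamma$ is a diffeomorphism of $\BR^2$ which maps $\Omega_{\gamma_*}$ onto
$\Omega_\gamma$, and $\Phi_\gamma\circ\gamma_*=\gamma$.

The following facts hold uniformly for $\gamma$ near $\gamma_*$. There is a linear
extension $z\mapsto\tilde z$ from $\Omega_\gamma$ to $\BR^2$ such that
\begin{equation}\label{3.1}
\|\nabla^k\tilde z\|_{L_2(B_R)}\leq C\|\nabla^kz\|_{L_2(\Omega_\gamma\cap B_R)}
\qquad(k=0,1).
\end{equation}
It is obtained by reflection after subtracting the mean value over
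$\Omega_\gamma\cap B_R$. Moreover, for $z\in H^1(\Omega_\gamma)$,
\begin{equation}\label{3.2}
\|z\|_q\leq C\|z\|_2^{2/q}\|\nabla z\|_2^{1-2/q},\qquad
\|\nabla z\|_2\leq C\|\bD(z)\|_2 .
\end{equation}
The first inequality follows from \eqref{3.1}. The second requires only
$\nabla z\in L_2$. For $\gamma=\gamma_*$ it follows by extending $z$ after subtracting a
rigid motion, using Korn's inequality in $\Omega_\gamma\cap B_R$ and then in $\BR^2$.
For nearby $\gamma$ it follows by perturbation.

\begin{lem}\label{lem:reg}
There exist $\delta_*,C>0$, depending on $\gamma_*$, with the following property. Let
$I=(t_0,t_1)$ have length at most $2$, and let $\gamma(t)$ and a vector field $d$ satisfy
$$\sup_I\|\gamma-\gamma_*\|_\BB+\|\pd_t\gamma\|_{L_p(I,\BB)}+\sup_I\|d\|_\infty\leq\delta_* .$$
Assume that $N(w,I)<\infty$, $\nabla\theta\in L_p(I,L_q)$,
$w(t)\in J_q(\Omega_{\gamma(t)})$, and
$$\pd_tw+(d\cdot\nabla)w-\DV\bT(w,\theta)=f\ \text{ in }\Omega_{\gamma(t)},\qquad
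\bT(w,\theta)n=0\ \text{ on }\pd\Omega_{\gamma(t)} .$$
\begin{itemize}
\item[\rm(a)] If $\gamma(t_0)=\gamma_*$, then
$N(w,I)\leq C(\|w(t_0)\|_B+\|f\|_{L_p(I,L_q)})$.
\item[\rm(b)] If $t_1>t_0+1$, then $N(w,(t_0+1,t_1))\leq C\|(f,w)\|_{L_p(I,L_q)}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\Phi=\Phi_{\gamma(t)}$, $F=\nabla\Phi$ and $u=w\circ\Phi$. Then
$$\sup_I\|F-I\|_{W^1_q}+\|\pd_t\Phi\|_{L_p(I,W^2_q)}\leq C\delta_*,$$
and the norms $N$ of $u$ and $w$ are equivalent. We multiply the transformed equation
by $F^T$. Since the normal is parallel to $F^{-T}n$, we obtain the system of Theorem
\ref{thm:Sh}(b) in $\Omega_{\gamma_*}$, with pressure $\theta\circ\Phi$ and
\begin{gather*}
g=(I-\cof F):\nabla u,\qquad \mathbf g=(I-\cof F)^Tu,\\
h=\{\bD(u)-F^T(\bD(w)\circ\Phi)F^{-T}\}n .
\end{gather*}
Here $n$ is extended smoothly to $\BR^2$. The force is $F^T(f\circ\Phi)$ plus terms of
the types
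$$(F-I)(\pd_tu,\nabla^2u),\qquad \nabla F\,\nabla u,\qquad
(d\circ\Phi-\pd_t\Phi)\nabla u,$$
with coefficients that are smooth functions of $F$.

Both $g$ and $h$ have the form $k\nabla u$, where
$\sup_I\|k\|_{W^1_q}+\|\pd_tk\|_{L_p(I,L_q)}\leq C\delta_*$. We use
$W^1_q\subset L_\infty$ and Theorem \ref{thm:Sh}(c). They show that all these terms,
except the one containing $f$, contribute at most $C\delta_*N(u,I)$ to the right side in
Theorem \ref{thm:Sh}(b). They can therefore be absorbed.

In case (a) we have $F(t_0)=I$, so that $g$, $\mathbf g$ and $h$ vanish at $t_0$. This
proves (a). For (b) we apply the same argument to $\phi(t)w$, where $\phi$ is smooth,
vanishes near $t_0$, and equals $1$ for $t\geq t_0+1$. The force is then
$\phi f+\phi'w$.
\end{proof}

\section{Construction of an approximate solution}

\subsection{The flow in the whole plane}

The following decay estimates are well known \cite{Wi,SW}. We need uniform constants, so
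we include a proof by the method of Guo and Wang \cite{GW}.

\begin{lem}\label{lem:plane}
Let $(U,P)$ solve the Navier-Stokes equations in $\BR^2$, and assume that
$\|U(0)\|_r+\|U(0)\|_{H^5}\leq L\leq L_0$. Then, with $C=C(L_0)$,
\begin{gather*}
\|U\|_2\leq CL(1+t)^{-\nu},\qquad \|U\|_\infty\leq CL(1+t)^{-1/2-\nu},\\
\|(\nabla U,\nabla^2U,\nabla P,\pd_t\nabla U)\|_\infty\leq CL(1+t)^{-1-\nu}.
\end{gather*}
Moreover, $\|U\|_{H^5}\leq CL$.
\end{lem}

\begin{proof}
Let $|U|_k$ denote the $\dot H^k$ norm. For $k=-2\nu,0,1,\dots,5$ we have
\begin{equation}\label{4.1}
\frac d{dt}|U|_k^2+|U|_{k+1}^2\leq C|U|_1^2|U|_k^2 .
\end{equation}
For $k=0$ this follows from the energy identity. For $k\geq1$ it follows from
$\|\nabla^jU\|_4\|\nabla^{k+1-j}U\|_4\leq C|U|_1|U|_{k+1}$, $1\leq j\leq k$. For
$k=-2\nu$ it follows from $L_r\subset\dot H^{-2\nu}$ and
$$|U\otimes U|_{-2\nu}\leq C\|U\|_{2r}^2\leq C|U|_{1/2-\nu}^2\leq C|U|_{-2\nu}|U|_1 .$$
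Since $\int_0^\infty|U|_1^2\,dt\leq L^2$, all these norms are bounded by $CL$.

For $k\geq0$, interpolation between $\dot H^{-2\nu}$ and $\dot H^{k+1}$ gives
$|U|_{k+1}\geq c|U|_k(|U|_k/L)^{1/(k+2\nu)}$. Inserting this in \eqref{4.1}, we obtain
$|U|_k\leq CL(1+t)^{-\nu-k/2}$. The bounds for $U$ and its spatial derivatives follow
from $\|f\|_\infty^2\leq C|f|_0|f|_2$. Those for $\nabla P$ and $\pd_t\nabla U$ follow
from the equation and $\|(U\cdot\nabla)U\|_{H^3}\leq CL(1+t)^{-1-2\nu}$.
\end{proof}

\subsection{The Stokes flow around the holes}

For an admissible $\gamma$ and a trace free matrix $A$, we consider the problem
\begin{equation}\label{4.2}
\begin{gathered}
\DV\bT(W,\Pi)=0,\quad\dv W=0\quad\text{in }\Omega_\gamma,\\
\bT(Ay+W,\Pi)n=0\quad\text{on }\pd\Omega_\gamma,\qquad
\int_{\pd\Omega_\gamma}W\cdot n\,d\sigma=0 .
\end{gathered}
\end{equation}
We look for solutions for which $\Pi$ has a limit $\Pi_\infty$ at infinity and the
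following norm is finite:
\begin{align*}
\|(W,\Pi)\|_*={}&\|W\|_{W^2_q(\Omega_\gamma\cap B_{2R})}+\|\Pi\|_{W^1_q(\Omega_\gamma\cap B_{2R})}\\
&+\sup_{|y|\geq2R}\Bigl(\sum_{k\leq2}|y|^{1+k}|\nabla^kW|
+\sum_{k\leq1}|y|^{2+k}|\nabla^k(\Pi-\Pi_\infty)|\Bigr).
\end{align*}

\begin{lem}\label{lem:Stokes}
Let $\gamma_*$ be smooth and admissible. For $\gamma$ near $\gamma_*$, problem
\eqref{4.2} has a unique solution in this class. The pair $(W,\Pi)\circ\Phi_\gamma$ is
linear in $A$ and continuously differentiable in $\gamma$ for the norm $\|\cdot\|_*$.
This pair and its derivative are bounded by $C|A|$. In particular, the boundary velocity
$\CU(\gamma,A)=A\gamma+W\circ\gamma$ satisfies
\begin{equation}\label{4.3}
\|\CU(\gamma,A)\|_\BB\leq C|A|,\qquad
\|\CU(\gamma,A)-\CU(\gamma',A)\|_\BB\leq C|A|\,\|\gamma-\gamma'\|_\BB
\end{equation}
for $\gamma$ and $\gamma'$ near $\gamma_*$.
\end{lem}

\begin{proof}
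We first solve in $\Omega_*=\Omega_{\gamma_*}$ the problem
\begin{equation}\label{4.4}
\DV(\bT(W,\Pi)+G)=0,\quad\dv W=g,\quad(\bT(W,\Pi)+G)n|_{\pd\Omega_*}=h,
\end{equation}
with zero flux through large circles. Here $G,g\in W^1_q$ are supported in
$\overline{B_R}$, and $h\in W^{1-1/q}_q(\pd\Omega_*)$ has integral zero.

No boundary values are imposed on $W$, so $g$ is removed by subtracting a field
supported in $\overline{B_R}$. By \eqref{3.2}, the Lax-Milgram theorem then applies in
the space of solenoidal fields with $\nabla W\in L_2$ and zero flux, taken modulo
constants. De Rham's theorem gives $\Pi$, and elliptic regularity \cite{ADN} gives the
estimate in $\Omega_*\cap B_{2R}$.

For $|y|>R$ we have $W=\nabla^\perp\psi$, where $\psi$ is biharmonic and
$\nabla^2\psi\in L_2$. In polar coordinates $(\varrho,\vartheta)$, the expansion of $\psi$
therefore contains only affine functions, $\log\varrho$,
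$\varrho^{-k}e^{\pm ik\vartheta}$ with $k\geq1$, and $\varrho^{2-k}e^{\pm ik\vartheta}$ with
$k\geq2$. After subtracting a constant from $W$, we obtain the remaining bounds in
$\|\cdot\|_*$. Uniqueness, for \eqref{4.2} as well as for \eqref{4.4}, follows by
multiplying by $W$ and integrating by parts. The term containing $\Pi_\infty$ vanishes
because the flux is zero.

Now let $F=\nabla\Phi_\gamma$. By Piola's identity, the pull-back $(W',\Pi')$ of a
solution of \eqref{4.2} satisfies \eqref{4.4} with
\begin{gather*}
G=(\bT(W,\Pi)\circ\Phi_\gamma)\cof F-\bT(W',\Pi'),\qquad g=(I-\cof F):\nabla W',\\
h=-(A+A^T)(\cof F)n .
\end{gather*}
The integral of $h$ vanishes. The terms $G$ and $g$ are linear in $(\nabla W',\Pi')$. Their
coefficients are smooth functions of $F$ which vanish at $F=I$. Since
$W^1_q(\Omega_*\cap B_R)$ is an algebra, a Neumann series proves the lemma.
\end{proof}

For ellipses, \eqref{4.2} can be solved by the classical complex variable method, which
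was used for bubbles by Richardson \cite{Ri}.

\begin{lem}\label{lem:ellipse}
Let $\gamma(\zeta)=a\zeta+b\bar\zeta$ with $|b|<|a|$, and let $Az=i\omega z+e\bar z$.
With $\lambda$ as in \eqref{2.3},
$$\CU(\gamma,A)(\zeta)=(\lambda+i\omega)a\zeta+\{2e\bar a-(\lambda-i\omega)b\}\bar\zeta .$$
Consequently, $\pd_t\gamma^0=\CU(\gamma^0,A_0)$.
\end{lem}

\begin{proof}
If $f$ and $g$ are holomorphic, then the velocity $u=-f+z\overline{f'}+\bar g$ and the
pressure $4\operatorname{Re}f'$ solve the Stokes equations. Up to sign, the traction on a
curve is $2i\frac d{ds}(f+z\overline{f'}+\bar g)$.

The map $z=a\zeta+b/\zeta$ is conformal from $\{|\zeta|>1\}$ onto $\Omega_\gamma$. Put
$c=-(\lambda+i\omega)/2$ and $k=-e\bar a-b\bar c$, and define
$$f=ca\zeta+\frac k\zeta,\qquad
g=-\Bigl(\frac{\bar c\bar a}\zeta+\bar k\zeta\Bigr)
-\Bigl(\frac{\bar a}\zeta+\bar b\zeta\Bigr)\frac{df}{dz}.$$
Then $f+z\overline{f'}+\bar g=0$ for $|\zeta|=1$. Thus the traction vanishes, and $u=-2f$
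on the boundary, which is the asserted formula. At infinity we have $f=cz+O(1/z)$ and
$g=\bar ez+O(1/z)$, so that $u=Az+O(1/|z|)$. The flux is proportional to
$\lambda(|a|^2+|b|^2)-2\operatorname{Re}(e\bar a\bar b)$, which is zero. Hence $u-Az$ is
the solution of \eqref{4.2}.
\end{proof}

\subsection{The equation for the remainder}\label{sec:4.3}

We treat both theorems at once, in units in which the holes have size one. Let
$0<\ep\leq1$ and $0<\kappa\leq\kappa_0$, and put
$$\tau=\tau(t)=1+\ep^2t,\qquad \mu=\mu(t)=\kappa\ep^2\tau^{-1-\nu},\qquad
\eta=\kappa\ep^{1-4/q}.$$
Note that $\int_0^\infty\mu\,dt=\kappa/\nu$. Let $(V,P)$ be a Navier-Stokes flow in $\BR^2$
with $V(0)\in H^5$ such that
\begin{equation}\label{4.5}
\begin{gathered}
\|V\|_2\leq\kappa\tau^{-\nu},\qquad\|V\|_\infty\leq\kappa\ep\tau^{-1/2-\nu},\\
\|\nabla V\|_\infty+\ep^{-1}\|(\nabla^2V,\nabla P)\|_\infty
+\ep^{-2}\|\pd_t\nabla V\|_\infty\leq\mu .
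\end{gathered}
\end{equation}
Let $\dot X=V(X,t)$ with $X(0)=0$, and set $A(t)=\nabla V(X(t),t)$. Then $|A|\leq\mu$ and
$|\dot A|\leq C\ep^2\mu$.

Let $\CG\subset\BB$ be a compact set of smooth admissible maps with images in $B_{R/4}$. By
compactness there is $\delta>0$ with the following property. Every ball of radius $3\delta$
centred in $\CG$ lies in one of finitely many neighbourhoods in which \eqref{3.1},
\eqref{3.2} and Lemmas \ref{lem:reg} and \ref{lem:Stokes} hold, and in which all curves lie
in $B_{R/2}$. The number $\delta$ and the constant in \eqref{4.3} depend only on $\CG$.

Let $\Omega=\Omega_{\gamma_0}$ with $\gamma_0$ smooth, and let $v$ be a solution on $[0,T]$
with $v_0\in H^1(\Omega)$. We set $\gamma(t)=x(\gamma_0,t)-X(t)$ and assume that
\begin{equation}\label{4.6}
\dist(\gamma(t),\CG)\leq\delta\qquad(0\leq t\leq T).
\end{equation}
We regard all fields as functions of $y=x-X(t)$, so that the fluid domain is
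$\Omega_{\gamma(t)}$. In the rest of this section, $\pd_t$ is taken at fixed $y$.

Let $\chi$ be a smooth function which equals $1$ in $B_{2R}$ and is supported in $B_{4R}$.
Let $(W,\Pi)$ solve \eqref{4.2} for $(\gamma(t),A(t))$. For $|y|\geq2R$ we write
$W=\nabla^\perp\psi$ with $\psi(2R,0)=0$, so that $|\psi|\leq C|A|\log(2+|y|)$. We define
$W_\ep=W$ in $B_{2R}$, and $W_\ep=\nabla^\perp(\chi(\ep y)\psi)$ outside $B_{2R}$. We also
write $V-\dot X-Ay=\nabla^\perp\Psi$ with $\Psi|_{y=0}=0$. The approximate solution is
\begin{align*}
v^a&=V+c,\qquad c=W_\ep-\nabla^\perp(\chi\Psi),\\
\pi^a&=(1-\chi)(P-P|_{y=0})+\Pi_\infty+\chi(\ep y)(\Pi-\Pi_\infty).
\end{align*}
In $B_{2R}$ we have $v^a=\dot X+Ay+W$ and $\pi^a=\Pi$. Thus $(v^a,\pi^a)$ satisfies the
stress condition exactly. The remainder $w=v-v^a$, $\theta=\pi-\pi^a$ satisfies
$w(t)\in J_q\cap J_2$ and
\begin{equation}\label{4.7}
\begin{aligned}
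\pd_tw+((v-\dot X)\cdot\nabla)w+(w\cdot\nabla)v^a-\DV\bT(w,\theta)&=f
&&\text{in }\Omega_{\gamma(t)},\\
\bT(w,\theta)n&=0&&\text{on }\pd\Omega_{\gamma(t)},
\end{aligned}
\end{equation}
where
$$-f=\pd_tc+((V-\dot X)\cdot\nabla)c+(c\cdot\nabla)v^a-\Delta c+\nabla(\pi^a-P).$$
The kinematic condition \eqref{1.2} becomes
\begin{equation}\label{4.8}
\pd_t\gamma=\CU(\gamma,A)+w\circ\gamma,\qquad\text{whence}\qquad
\|\pd_t\gamma\|_\BB\leq C(\mu+\|w\|_{W^2_q}).
\end{equation}

\begin{lem}\label{lem:error}
We have $\|c\|_{W^2_q}+\|\nabla v^a\|_\infty\leq C\mu$ and $\|c\|_2\leq C\ep^{-2/q}\mu$.
Moreover, $f=f_1+f_2$ with
$$\|f_1\|_{q'}+\|f_1\|_q\leq C\ep\mu,\qquad
\|f_2\|_2+\|f_2\|_q\leq C\ep^{-2/q}\mu\|w\|_{W^2_q}.$$
\end{lem}

\begin{proof}
Let $\ell=\log(2/\ep)$. Put $\Theta=\ell/\langle y\rangle$ for $|y|\leq4R/\ep$, and
$\Theta=0$ otherwise. Then
$$\|\Theta\|_2+\|\Theta\|_q\leq C\ep^{-2/q},\qquad
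\|\Theta\|_{q'}\leq C\ell\ep^{-1+2/q}\leq C\ep^{-1}.$$
By \eqref{4.5}, the derivatives of $\chi\Psi$ of order at most three are $O(\ep\mu)$, and
$\pd_t\nabla(\chi\Psi)=O(\ep^2\mu)$. By Lemma \ref{lem:Stokes},
$$|c|+\langle y\rangle|\nabla c|\leq C\mu\Theta .$$
The factor $\ell$ is needed here only where $|y|\geq2R/\ep$. The bounds for $c$ and
$\nabla v^a$ follow.

We have $|V-\dot X|\leq\mu|y|$. Hence the two convective terms in $f$ are bounded by
$C\mu^2\Theta\leq C\ep^2\mu\Theta$. Since $(W,\Pi)$ solves the Stokes equations, the
expression $-\Delta c+\nabla(\pi^a-P)$ consists of two parts. One is $O(\ep\mu)$ and is
supported in $B_{4R}$. The other is $O(\ep^3\ell\mu)$ and is supported where
$2R\leq\ep|y|\leq4R$, so it is bounded by $C\ep^2\mu\Theta$.

Finally, we differentiate $W\circ\Phi_{\gamma(t)}$ in $t$. Lemma \ref{lem:Stokes} and
\eqref{4.8} give
$$|\pd_tW_\ep|\leq C(|\dot A|+|A|\,\|\pd_t\gamma\|_\BB)\Theta
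\leq C\mu(\ep^2+\|w\|_{W^2_q})\Theta .$$
Altogether,
$|f|\leq C\mu\{\ep1_{B_{4R}}+\ep^2\Theta+\|w\|_{W^2_q}\Theta\}$, which proves the lemma.
\end{proof}

\section{Some decay properties of the remainder}

We keep the setting of Section \ref{sec:4.3}. Fields on $\Omega_t$ that are multiplied by
$1_{\Omega_t}$ are understood to be extended by zero. Set
$$m(t)=\CP(1_{\Omega_t}v(t))-V(t).$$
We assume that the initial data satisfy
\begin{equation}\label{5.1}
\begin{gathered}
\|v_0-V(0)\|_{L_2(\Omega)}+\|v_0-V(0)\|_{B(\Omega)}\leq\kappa\ep^2,\\
\|\hat m(0)\|_{L_2(B_\rho)}\leq\kappa\rho^2\quad\text{for all }\rho>0 .
\end{gathered}
\end{equation}
The second condition expresses that $V$ carries the momentum of $v$. By \eqref{2.1} we can
fix $\alpha$ and $\sigma$ such that
$$\frac12+\frac1q<\alpha<\frac12+\nu-\frac1q,\qquad
\sigma=\min\Bigl(\nu,\frac{1-\alpha}2\Bigr)>0 .$$
With $I_j=(j,j+1)\cap(0,T)$, we define
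$$E(t)^2=\sup_{s\leq t}\tau(s)^{2\alpha}\|w(s)\|_2^2
+\int_0^t\tau^{2\alpha}\|\nabla w\|_2^2\,ds,\qquad
\CN(T)=\sum_{0\leq j<T}N(w,I_j).$$
Note that $\int_0^T\|w\|_{W^2_q}\,dt\leq\CN(T)$.

\begin{thm}\label{thm:decay}
There exist $\eta_0,C>0$, depending on $\CG$, $\gamma_0$ and $\kappa_0$ but not on $T$, $\ep$
or $\kappa$, with the following property. If $\eta\leq\eta_0$ and \eqref{4.5}, \eqref{4.6}
and \eqref{5.1} hold, then
\begin{equation}\label{5.2}
E(T)\leq C\kappa\ep^{2-2/q},\qquad\CN(T)\leq C\eta .
\end{equation}
\end{thm}

\begin{proof}
Let $\delta_1\in(0,1)$ be a small number, fixed in Step 3. We first prove \eqref{5.2} under
the additional assumption
\begin{equation}\label{5.3}
E(T)\leq1,\qquad\CN(T)\leq\delta_1 .
\end{equation}
We shall use the inequality
\begin{equation}\label{5.4}
\int_0^t\tau^\beta\|w\|_q\,ds\leq C\ep^{-1-2/q}E(t)
\qquad\text{if }\beta<\alpha-\frac12-\frac1q .
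\end{equation}
To prove it, note that \eqref{3.2} gives
$\|w\|_q\leq CE^{2/q}\tau^{-\alpha}(\tau^\alpha\|\nabla w\|_2)^{1-2/q}$. Then apply
H\"older's inequality, with the exponent $(1/2+1/q)^{-1}$ for the factor
$\tau^{\beta-\alpha}$. By the choice of $\alpha$, both $\beta=0$ and $\beta=2\alpha-1-\nu$
are allowed.

\medskip\noindent
\emph{Step 1. Low frequencies.} In this step we use the variable $x$. Let
$K_t=\BR^2\setminus\Omega_t$ and $z=v-V=c+w$. Let $\tilde z$ be the extension given by
\eqref{3.1}, and put $k=1_{K_t}(V+\tilde z)$. Then
\begin{equation}\label{5.5}
\CP\tilde z=m+\CP k .
\end{equation}
The boundary is stress free and moves with the fluid. Therefore momentum is conserved in the
local form
$$\frac d{dt}\int_{\Omega_t}v\cdot\varphi\,dx
=\int_{\Omega_t}(v\otimes v-\bD(v)):\nabla\varphi\,dx$$
for all solenoidal $\varphi\in C_0^\infty(\BR^2)^2$. We subtract the equation for $V$ and use
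\eqref{5.5} together with $\CP\DV\bD(\tilde z)=\Delta\CP\tilde z$. This gives
$$\pd_tm-\Delta m=\CP\DV G+\Delta\CP k,\qquad
G=V\otimes V-1_{\Omega_t}v\otimes v-1_{K_t}\bD(V+\tilde z).$$
We take the Fourier transform and use Duhamel's formula. For the term containing $k$ we
apply the Schwarz inequality in time. The result is
\begin{equation}\label{5.6}
|\hat m(\xi,t)|\leq|\hat m(\xi,0)|+C|\xi|\,\Gamma(t),\qquad
\Gamma(t)=\int_0^t\|G\|_1\,ds+\Bigl(\int_0^t\|k\|_1^2\,ds\Bigr)^{1/2}.
\end{equation}

By \eqref{3.1}, Lemma \ref{lem:error} and \eqref{5.3},
\begin{align*}
\|k\|_1&\leq C(\|V\|_\infty+\mu+\|w\|_2),\\
\|G\|_1&\leq C\{\|V\|_\infty^2+\mu+\|\nabla w\|_2+(\|V\|_2+\|z\|_2)\|z\|_2\}\\
&\leq C\{\|V\|_\infty^2+\ep^{-2/q}\mu+\|\nabla w\|_2+\tau^{-\sigma}\|w\|_2\}.
\end{align*}
By \eqref{4.5}, $\int_0^\infty\|V\|_\infty^2\,dt\leq C\kappa^2$. Since $\alpha>1/2$,
$$\int_0^t\|\nabla w\|_2\,ds+\Bigl(\int_0^t\|w\|_2^2\,ds\Bigr)^{1/2}\leq C\ep^{-1}E(t).$$
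Since $\alpha+\sigma<1$, we conclude that
\begin{equation}\label{5.7}
\Gamma(t)\leq C\kappa\ep^{-2/q}+C\ep^{-2}\tau^{1-\alpha-\sigma}E(t).
\end{equation}

It remains to estimate the gradient part of $\tilde z$. The function $\dv\tilde z$ is
supported in $K_t$ and has integral zero by \eqref{1.3}. We test it with
$e^{-i\xi\cdot x}-e^{-i\xi\cdot X}$, multiplied by a cut-off function which equals $1$ in
$X+B_{R/2}$ and is supported in $X+B_R$. After an integration by parts, this shows that the
Fourier transform of $(I-\CP)\tilde z$ is bounded pointwise by $C\|z\|_2$.

Let $\rho^2=\Lambda\ep^2/\tau$, where $\Lambda\geq1$ is a constant. We use
$\tilde w=\tilde z-\tilde c$, \eqref{5.1} and \eqref{5.5}--\eqref{5.7} to obtain
\begin{align*}
\|\hat{\tilde w}\|_{L_2(B_\rho)}
&\leq C\{\|c\|_2+\rho^2(\kappa+\Gamma)+\rho(\|k\|_1+\|z\|_2)\}\\
&\leq C_\Lambda\{\kappa\ep^{2-2/q}\tau^{-1}+\tau^{-\alpha-\sigma}E(t)\}.
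\end{align*}
For $|\xi|\geq\rho$ we use $\nabla\tilde w$. By Plancherel's theorem,
\begin{equation}\label{5.8}
\frac{\ep^2}\tau\|w\|_2^2\leq\frac C\Lambda\|\nabla w\|_2^2
+C_\Lambda\ep^2\{(\kappa\ep^{2-2/q})^2\tau^{-3}+\tau^{-1-2\alpha-2\sigma}E(t)^2\}.
\end{equation}

\medskip\noindent
\emph{Step 2. The weighted energy estimate.} We multiply \eqref{4.7} by $w$, which is
allowed by Lemma \ref{lem:L2}. The domain $\Omega_{\gamma(t)}$ moves with the solenoidal
velocity $v-\dot X$, so that
$$\frac d{dt}\|w\|_2^2+\|\bD(w)\|_2^2=2(f,w)-2((w\cdot\nabla)v^a,w).$$
We multiply this by $\tau^{2\alpha}$ and use Korn's inequality \eqref{3.2}. Differentiating the
weight produces the term $2\alpha\ep^2\tau^{2\alpha-1}\|w\|_2^2$. We estimate it by
\eqref{5.8}, fixing $\Lambda$ so large that the gradient term is absorbed.

By Lemma \ref{lem:error}, \eqref{5.3} and \eqref{5.4},
\begin{align*}
\int_0^t\tau^{2\alpha}|(f_1,w)|\,ds
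&\leq C\kappa\ep^3\int_0^t\tau^{2\alpha-1-\nu}\|w\|_q\,ds\leq C\kappa\ep^{2-2/q}E(t),\\
\int_0^t\tau^{2\alpha}|(f_2,w)|\,ds
&\leq C\kappa\ep^{2-2/q}E(t)\int_0^t\|w\|_{W^2_q}\,ds\leq C\kappa\ep^{2-2/q}E(t).
\end{align*}
Also $\|w(0)\|_2\leq C\kappa\ep^{2-2/q}$ by \eqref{5.1} and Lemma \ref{lem:error}, and
$\int_0^\infty\ep^2\tau^{2\alpha-3}\,dt\leq C$ because $\alpha<1$. Hence
$$E(t)^2\leq C(\kappa\ep^{2-2/q})^2+C\int_0^t(\mu+\ep^2\tau^{-1-2\sigma})E^2\,ds .$$
The integral of $\mu+\ep^2\tau^{-1-2\sigma}$ over $(0,\infty)$ is bounded independently of
$\ep$. Gronwall's inequality therefore gives the first estimate in \eqref{5.2}. By
\eqref{5.4} with $\beta=0$,
\begin{equation}\label{5.9}
\int_0^T\|w\|_q\,dt\leq C\kappa\ep^{1-4/q}=C\eta .
\end{equation}

\medskip\noindent
\emph{Step 3. The maximal regularity norm.} We apply Lemma \ref{lem:reg} to \eqref{4.7}, with
$d=v-\dot X$ and with the force $f-(w\cdot\nabla)v^a$. By \eqref{4.5}, \eqref{4.8} and
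\eqref{5.3},
$$\sup_t\|d\|_\infty+\|\pd_t\gamma\|_{L_p(I_j,\BB)}\leq C(\eta+\delta_1).$$
We fix $\delta_1$ and $\eta_0$ so small that part (a) of the lemma applies on $I_0$ with
$\gamma_*=\gamma_0$. By \eqref{4.6}, we may also arrange that part (b) applies on each interval
$I_j^*=(j-1,j+1)\cap(0,T)$, $1\leq j<T$, with one of the finitely many reference maps chosen in
Section \ref{sec:4.3}.

By Lemma \ref{lem:error}, the $L_q$ norm of the force is at most
$C(\ep\mu+\eta\|w\|_{W^2_q})$. For every $\delta'>0$ we have
$$\|w\|_{L_p(I_j^*,L_q)}\leq\delta'\sup_{I_j^*}\|w\|_q
+C_{\delta'}\int_{I_j^*}\|w\|_q\,dt .$$
We sum over $j$, using $\sum_{j\geq0}\mu(j)\leq C\kappa$ and
$\|w(0)\|_{B(\Omega)}\leq C\kappa\ep^2$. This gives
$$\CN(T)\leq C\kappa\ep+C(\eta+\delta')\CN(T)+C_{\delta'}\int_0^T\|w\|_q\,dt .$$
For small $\delta'$ and $\eta_0$, the second estimate in \eqref{5.2} now follows from
\eqref{5.9}.

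\medskip\noindent
\emph{Step 4. Removal of \eqref{5.3}.} If $\eta_0$ is small, then \eqref{5.3} holds for small
$T$, and \eqref{5.2} implies $E\leq1/2$ and $\CN\leq\delta_1/4$. The function $E$ is
continuous. The function $\CN$ is continuous from the left, and its right limit at any point is
at most twice its value there. Hence \eqref{5.3} persists on the whole interval on which
\eqref{4.6} holds.
\end{proof}

\section{Proofs of the global in time unique existence theorems}

We first record the continuation argument. Let $[0,T^*)$ be the maximal interval of existence of
the solution given by Theorem \ref{thm:Sh}(a). Assume that the hypotheses of Theorem
\ref{thm:decay} hold for every $T<T^*$. Then \eqref{4.8}, \eqref{5.2} and Lemma \ref{lem:error}
give
\begin{equation}\label{6.1}
\begin{gathered}
\int_0^{T^*}\bigl(\|\nabla v\|_\infty+\|\pd_t\gamma\|_\BB\bigr)\,dt\leq C\kappa,\\
\|v(t)-V(t)\|_{L_2(\Omega_t)}\leq C\kappa\ep^{2-2/q}\tau^{-\alpha}.
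\end{gathered}
\end{equation}

Suppose that $T^*<\infty$. By \eqref{5.2} and Lemmas \ref{lem:Stokes} and \ref{lem:error},
$N(v,(0,T^*))<\infty$. Together with \eqref{6.1}, this shows that the Lagrangian velocity belongs
to the solution class on $(0,T^*)$. By \eqref{4.6}, $\gamma(t)$ converges to an admissible map as
$t\to T^*$. Thus $\Omega_{T^*}$ is an exterior domain of class $W^{2-1/q}_q$, and the trace
$v(T^*)$ belongs to $J_q(\Omega_{T^*})\cap B(\Omega_{T^*})$. Theorem \ref{thm:Sh}(a), applied in
$\Omega_{T^*}$, extends the solution, which is a contradiction. Hence $T^*=\infty$. Uniqueness
follows from the local uniqueness.

It therefore suffices to choose $V$ and to verify \eqref{4.6}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
We take $\ep=1$, $\Sigma=S$, $\gamma_0=\mathrm{id}$ and $\CG=\{\gamma_0\}$. Let $V$ be the
Navier-Stokes flow in $\BR^2$ with
$$V(0)=e^\Delta\CP(1_\Omega v_0).$$
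Then $\|V(0)\|_r+\|V(0)\|_{H^5}\leq C\CI$, and
$m(0)=(I-e^\Delta)\CP(1_\Omega v_0)$ satisfies
$\|\hat m(0)\|_{L_2(B_\rho)}\leq C\rho^2\|v_0\|_2$. By Lemma \ref{lem:plane}, \eqref{4.5} and
\eqref{5.1} hold with $\kappa=\eta=C\CI$.

As long as \eqref{4.6} holds, \eqref{4.8} and Theorem \ref{thm:decay} give
$\|\gamma(t)-\gamma_0\|_\BB\leq C\CI$. This is less than $\delta/2$ if $\delta_0$ is small. By
continuity, \eqref{4.6} holds on $[0,T^*)$. Hence the solution is global. Its estimates follow
from \eqref{4.5} and \eqref{6.1}, because $\alpha>\nu$.

Assume now that $v_0\in L_1(\Omega)$, and let $M=\int_\Omega v_0\,dx$. Then $V(0)\in L_s$ for all
$s>1$, so that Lemma \ref{lem:plane} may be applied with some $\nu\in(1/4,1/2)$. In particular,
$X(t)=o(t^{1/2})$. The kernel of $e^{t\Delta}\CP\DV$ has $L_1$ norm $O(t^{-1/2})$ and $L_\infty$
norm $O(t^{-3/2})$. Duhamel's formula therefore gives
\begin{align*}
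\|V(t)-e^{t\Delta}V(0)\|_\infty
&\leq Ct^{-3/2}\int_0^{t/2}\|V\|_2^2\,ds+C\int_{t/2}^t(t-s)^{-1/2}\|V\|_\infty^2\,ds\\
&\leq Ct^{-1/2-2\nu}=o(t^{-1}).
\end{align*}
The Fourier transform of $1_\Omega v_0$ is continuous and equals $M$ at the origin. The average
of the symbol of $\CP$ over the unit circle is $I/2$. Consequently,
$(e^{t\Delta}V(0))(X(t))=M/(8\pi t)+o(t^{-1})$. Integrating $\dot X=V(X,t)$, we obtain
\eqref{2.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We replace $v(x,t)$ by $\ep v(\ep x,\ep^2t)$. This leaves the equations, the $L_2$ norm and
$\int\|\nabla v\|_\infty\,dt$ unchanged. The initial domain becomes $\Omega_{\gamma_0}$, and
$v_0(x)=\ep U_0(\ep x)$. Let $\CG$ be the closure of $\{\gamma^0(t)\mid t\geq0\}$, and let
$\delta$ be as in Section \ref{sec:4.3}. We assume that $\delta_0\leq\delta/2$.

Let $K=\BR^2\setminus\Omega_{\gamma_0}$. The momentum of the fluid removed from the hole is
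$M=\int_Kv_0\,dx$, and $|M|\leq C\ep$. Let $g(x)=(4\pi)^{-1}e^{-|x|^2/4}$, and let $U_\ep$ be the
Navier-Stokes flow in $\BR^2$ with
$$U_\ep(0)=U_0-\ep\,\CP(gM).$$
We set $V(x,t)=\ep U_\ep(\ep x,\ep^2t)$. The data $U_\ep(0)$ differ from $U_0$ by $O(\ep^2)$ in
$L_r\cap H^5$. Hence Lemma \ref{lem:plane} gives \eqref{4.5}.

With $g_\ep(x)=\ep^2g(\ep x)$, we have
$$v_0-V(0)=\CP(g_\ep M),\qquad m(0)=\CP(g_\ep M-1_Kv_0).$$
The first field is $O(\ep^2)$ in $L_2\cap W^2_q$. The field $g_\ep M-1_Kv_0$ has integral zero,
and its first absolute moment is at most $C(|M|/\ep+\ep)\leq C$. Therefore
$|\hat m(\xi,0)|\leq C|\xi|$. Thus \eqref{4.5} and \eqref{5.1} hold with a number
$\kappa=\kappa_0$ which is independent of $\ep$ and $\gamma_0$. Since $q>4$,
$\eta=\kappa\ep^{1-4/q}$ tends to zero with $\ep$.

Because $\int_0^\infty\|\nabla U\|_\infty\,dt<\infty$, the energy estimate for $U_\ep-U$ gives
\begin{equation}\label{6.2}
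\sup_{t\geq0}\|U_\ep(t)-U(t)\|_2\leq C\ep^2 .
\end{equation}
By interpolation with the $H^5$ bound, $U_\ep\to U$ in $W^2_\infty$, uniformly in time. The curve
$X_\ep(t)=\ep X(t/\ep^2)$ is the particle path of $U_\ep$ starting at the origin, so
$X_\ep\to X_0$ locally uniformly. By Lemma \ref{lem:plane} and dominated convergence,
$$o_\ep:=\int_0^\infty|\nabla U_\ep(X_\ep(t),t)-A_0(t)|\,dt
=\int_0^\infty|A(t)-\ep^2A_0(\ep^2t)|\,dt\longrightarrow0 .$$

Let $D(t)=\|\gamma(t)-\gamma^0(\ep^2t)\|_\BB$. As long as $D\leq\delta$, condition \eqref{4.6}
holds. By \eqref{4.3}, \eqref{4.8}, Lemma \ref{lem:ellipse} and Theorem \ref{thm:decay},
$$D(t)\leq D(0)+C_1\int_0^t\mu D\,ds+C(o_\ep+\eta),$$
where $C_1$ depends only on $\CG$. Gronwall's inequality gives
\begin{equation}\label{6.3}
D(t)\leq C_0\{D(0)+C(o_\ep+\eta)\},\qquad C_0=e^{C_1\kappa/\nu}.
\end{equation}
We choose $\delta_0=\delta/(4C_0)$. Then we choose $\ep_0$ so small that, for $\ep\leq\ep_0$, we
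have $\eta\leq\eta_0$ and the right side of \eqref{6.3} is at most $\delta/2$. By continuity,
$D\leq\delta/2$ on $[0,T^*)$. Hence the solution is global.

We return to the original variables and set $\gamma_\ep(t)=\gamma(t/\ep^2)$. The remaining
assertions follow from \eqref{6.1}, \eqref{6.2} and \eqref{6.3}.
\end{proof}

\appendix
\section{A proof of the unique solvability of the weak Dirichlet problem}

The following lemma is known; see \cite{Sh2,Sh3}. We include the short proof in two dimensions,
because the choice of the pressure space matters for \eqref{1.3}.

\begin{lem}
Let $\Omega\subset\BR^2$ be an exterior domain with $C^1$ boundary, and let $1<s<\infty$. For
every $f\in L_s(\Omega)^2$ there is a unique $\theta\in\hat W^1_{s,0}(\Omega)$ such that
$$(\nabla\theta,\nabla\varphi)=(f,\nabla\varphi)\qquad
\text{for all }\varphi\in\hat W^1_{s',0}(\Omega).$$
It satisfies $\|\nabla\theta\|_s\leq C\|f\|_s$.
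\end{lem}

\begin{proof}
We extend $f$ and $\varphi$ by zero, and define $\theta_1$ by $\nabla\theta_1=(I-\CP)f$. Then
$\theta_1$ satisfies the variational identity. We normalize it to have mean value zero in a disk
containing $S$.

Let $\theta_2$ be the harmonic function in $\Omega$ which is bounded at infinity and equals
$\theta_1$ on $S$. An inversion about a point inside a hole reduces its construction to the
Dirichlet problem in $W^1_s$ for a bounded $C^1$ domain. It follows that
$\nabla\theta_2=O(|x|^{-2})$ and $\|\nabla\theta_2\|_s\leq C\|f\|_s$, and that the flux of
$\nabla\theta_2$ through large circles is zero.

Consequently, $(\nabla\theta_2,\nabla\varphi)=0$ whenever $\varphi\in\hat W^1_{s',0}(\Omega)$ is
constant near infinity. Such functions are dense. Indeed, one cuts off $\varphi-\varphi_L$ in the
annulus $L<|x|<2L$, where $\varphi_L$ is the mean value over that annulus, and uses Poincar\'e's
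inequality. Hence $\theta=\theta_1-\theta_2$ is a solution. Uniqueness follows from the existence
for the exponent $s'$.
\end{proof}

\end{document}
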